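# Grids of linear size in supercritical percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that for every $d\ge2$ and $p>p_c$, Bernoulli site or bond percolation in a cube of side $n$ contains an induced subdivision of the $d$-dimensional grid of side $cn$, with probability at least $1-e^{-cn}$. Consequently, a randomly damaged three-dimensional cluster state can be converted into a perfect one with constant overhead throughout the supercritical phase. This solves a problem of Browne, Elliott, Flammia, Merkel, Miyake and Short, who treated the plane.

If the subdivision need not be induced, the fraction of the side length that is lost tends to zero as $p\to1$. We also find induced grid minors of linear size in percolation models with long-range correlations.

&nbsp;

Supercritical percolation on $\mathbb Z^d$ resembles the full lattice in many respects. For instance, its graph distance is comparable to the Euclidean distance on large scales [AP]. In this paper we ask whether it actually *contains* the full lattice at positive density. That is, can one select a positive fraction of the vertices and join them by disjoint open paths, so that the result is a copy of $\mathbb Z^d$?

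In the plane there is a classical approach. A square of side $n$ has of order $n$ disjoint open crossings in each direction [GK], and every horizontal crossing meets every vertical one. Browne et al. [B+] used this to extract an induced subdivision of a hexagonal lattice of linear size from supercritical site percolation on $\mathbb Z^2$. Their purpose was to repair a faulty resource state for measurement-based quantum computation with constant overhead. They asked for an extension to three dimensions and to bond percolation, and pointed out that their argument depends on planarity. Ten years later, Morley-Short et al. [M+] noted that the method had still not been extended to higher dimensions.

For $d\ge3$ there are again many disjoint crossings, but they need not meet, let alone meet in the pattern of a grid. The usual substitute, introduced in this context by Kieling, Rudolph and Eisert [KRE], is to use blocks so large that all of them are well connected. Blocks of side $C\log n$ give a grid minor of side $cn/\log n$, and this method necessarily loses an unbounded factor. Eppstein's bounds for grids with arbitrary damage [E] guarantee only a minor of bounded side when the damage has positive density. Cole, Maggs and Sitaraman [CMS] emulate a perfect planar array on a faulty one by a multi-scale scheme, but do not produce a copy of the grid. There is also an obstruction: for $p<1$ there is no Lipschitz injection of $\mathbb Z^d$ into the open sites of $\mathbb Z^d$ [GH], so the connecting paths cannot have bounded length.

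We answer the question positively in every dimension and for every $p>p_c$.

## 1. Model and results

Fix $d\ge2$. We write $|x|$ for the $\ell^\infty$-norm and measure all distances in this norm. Let $B(x,r)=\{y\in\mathbb Z^d:|y-x|\le r\}$ and $\Lambda_n=\{1,\dots,n\}^d$. Subsets of $\mathbb Z^d$ are viewed as graphs with nearest neighbor edges.

An *embedding* $\phi$ of a graph $H$ in a graph $G$ assigns distinct *branch vertices* $\phi(x)\in G$ to the vertices of $H$, and a self-avoiding path $\phi(e)$ from $\phi(x)$ to $\phi(y)$ to each edge $e=\{x,y\}$. An interior vertex of one path may neither be a branch vertex nor lie on another path. The image of $\phi$ is thus a subdivision of $H$. We call $\phi$ *induced* if its image is an induced subgraph of $G$.

Let $\phi[x]$ be the set of all vertices on the paths $\phi(e)$, $e\ni x$. An embedding of $\mathbb Z^d$ in a subgraph of $\mathbb Z^d$ has *slope* $\lambda$ if
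$$\max_{z\in\phi[x]}|z-\lambda x|=o(|x|)\qquad\text{as }|x|\to\infty .$$
Its branch vertices then have density $\lambda^{-d}$.

In the first two theorems, $G$ is the open subgraph of Bernoulli site or bond percolation on $\mathbb Z^d$ with parameter $p<1$, and $p_c$ is the corresponding critical value.

**Theorem 1.1 (Supercritical phase).** *For every $p>p_c$ there exist $\lambda<\infty$ and $c>0$ with the following properties. Almost surely, $\mathbb Z^d$ has an induced embedding in $G$ with slope $\lambda$. For all large $n$,*
$$\mathbb P_p\big[\Lambda_{\lfloor cn\rfloor}\text{ has an induced embedding in }G\cap\Lambda_n\big]\ge1-e^{-cn}.$$

**Theorem 1.2 (Rare defects).** *There exist $\gamma,q_0>0$ and $C<\infty$, depending only on $d$, such that the following holds if $q=1-p\le q_0$. Almost surely, $\mathbb Z^d$ has an embedding in $G$ with slope at most $1+Cq^\gamma$. For some $c=c(p)>0$ and all large $n$,*
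$$\mathbb P_p\big[\Lambda_{\lfloor(1-Cq^\gamma)n\rfloor}\text{ has an embedding in }G\cap\Lambda_n\big]\ge1-e^{-cn}.$$

The third theorem concerns random sets $\mathcal S\subseteq\mathbb Z^d$ whose laws $\mathbb P^u$ satisfy conditions P1–P3 and S1–S2 of Drewitz, Ráth and Sapozhnikov [DRS]. These conditions are ergodicity, monotonicity in $u$, a sprinkled decoupling inequality for monotone events, local uniqueness, and positivity and continuity of the density of the infinite cluster. We use them only through Lemma 5.2 below.

Recall that $H$ is an *induced minor* of $G$ if there are disjoint non-empty connected sets $V_x\subseteq G$, $x\in H$, such that an edge of $G$ joins $V_x$ to $V_y$ exactly when $\{x,y\}$ is an edge of $H$.

**Theorem 1.3 (Long-range correlations).** *Under these conditions, for every $u$ there exists $\lambda<\infty$ such that, $\mathbb P^u$-almost surely, $\mathbb Z^d$ is an induced minor of $\mathcal S$ with*
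$$\max_{z\in V_x}|z-\lambda x|=o(|x|).$$
*In particular, for $c<1/\lambda$, the grid $B(0,cn)$ is an induced minor of $\mathcal S\cap B(0,n)$ for all large $n$.*

**Remark 1.4.** Counting vertices shows that the side length in Theorem 1.1 has the optimal order. Percolation is also necessary. If there is no infinite cluster, then the largest cluster in $\Lambda_n$ has $o(n^d)$ vertices in probability, and cannot contain a grid minor of linear side. We make no attempt to optimize $\gamma$ or the probability bounds.

We now outline the proof. The main step is deterministic. Suppose that the obstacles are cubes of side $a$ at mutual distance at least $C\ell^2a$. We embed the *whole lattice* in their complement with slope $1+2/\ell$. To do so we insert two kinds of spare layers. Thin layers allow the grid to move away from an obstacle, and thick layers give the displaced lines room to return to their positions. Spare rows and tracks are familiar from reconfigurable arrays, see for example [GE]. Here all wires must be vertex-disjoint and lie in the damaged lattice itself.

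Since the result is again a copy of $\mathbb Z^d$, we can pull back the remaining obstacles to this copy and repeat on the next scale. The losses $2/\ell$ are summable, so the compositions converge to an embedding with finite slope.

To sort the defects by scale we use a renormalization of the kind found in [Ga, Sz], in the form given in [DRS]. A summable loss per scale is used in [DRS] to bound the length of a single path.

Section 2 contains applications. In Section 3 we set up the renormalization and state the deterministic embedding theorem. In Section 4 we convert embeddings in good blocks into open subgraphs. Theorems 1.1–1.3 are proved in Section 5. Sections 6 and 7 prove the deterministic theorem. Constants may always depend on $d$.

## 2. Applications

### 2.1. Cluster states

The graph state of a finite graph is obtained by preparing a qubit $|+\rangle$ at each vertex and applying a controlled-$Z$ gate along each edge. The graph state of $\Lambda_n$ is the $d$-dimensional cluster state. Independently missing qubits or gates, at known locations, produce the graph state of $G\cap\Lambda_n$.

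**Corollary 2.1.** *Let $p>p_c$. There is $c>0$ such that for all large $n$, with probability at least $1-e^{-cn}$, single-qubit Pauli measurements convert the graph state of $G\cap\Lambda_n$ into the cluster state on $\Lambda_{\lfloor cn\rfloor}$, up to known single-qubit Clifford gates.*

*Proof.* We use two rules from [HEB], both valid up to known single-qubit Clifford gates. A $Z$-measurement deletes a vertex. A $Y$-measurement at a vertex of degree two with non-adjacent neighbors deletes it and joins the neighbors. Apply the first rule outside the induced subdivision of Theorem 1.1. Then apply the second to the interior vertices of its paths, one at a time. ∎

For $d=3$ this is the extension requested in [B+]. The lattice used for fault-tolerant computation in [RHG] is an induced subgraph of $\mathbb Z^3$, so it too is obtained with constant overhead. The measurement pattern can be computed in polynomial time, see Remark 7.1.

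### 2.2. Random interlacements and the Gaussian free field

Let $d\ge3$. The hypotheses of Theorem 1.3 hold for random interlacements at every positive level [DRS]. For the vacant set of random interlacements and the excursion sets of the Gaussian free field, they are verified in [DRS] in the regime of local uniqueness. This regime is now known to be the whole supercritical phase, by [GRS] and [DGRS] respectively. Hence all three models contain induced grid minors of linear size throughout their supercritical phases.

## 3. Renormalization

Embeddings can be composed: $(\phi\circ\psi)(e)$ is the concatenation of the paths $\phi(f)$ over the edges $f$ of $\psi(e)$. We have
$$(\phi\circ\psi)[x]\subseteq\bigcup_{y\in\psi[x]}\phi[y].\tag{3.1}$$
In particular, slopes multiply under composition. For an integer $M\ge1$, let $\Delta_M$ be the embedding of $\mathbb Z^d$ in itself which sends $x$ to $Mx$ and edges to straight segments.

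Let $R_k>r_k\ge1$, $k\ge0$, be integers, and put $L_0=1$ and $L_{k+1}=R_kL_k$. A *$k$-box* is a set $x+[0,L_k)^d$ with corner $x\in L_k\mathbb Z^d$. Given $D\subseteq\mathbb Z^d$, we define bad boxes recursively.

- The $0$-box $\{x\}$ is *bad* if $x\in D$.
- A $(k+1)$-box is *bad* if it contains two bad $k$-boxes whose corners are at distance greater than $r_kL_k$.

We call $D$ *sparse* if
$$\text{for all large }k,\text{ no bad }k\text{-box meets }B(0,L_{k+1}).\tag{3.2}$$
By the Borel–Cantelli lemma, a random set is almost surely sparse provided that
$$\text{each }k\text{-box is bad with probability at most }2^{-2^k},\qquad\sum_kR_k^d\,2^{-2^k}<\infty.\tag{3.3}$$

From now on, $h=2^{d+1}$.

**Theorem 3.1.** *Let $M\ge1$ be an integer and $A=50dM$. Suppose that there are positive integers $\ell_k$ with*
$$R_k\ge(A\ell_k)^{h+1}r_k\quad\text{for all }k,\qquad\sum_{k\ge0}\frac1{\ell_k}\le\frac1{4h}.\tag{3.4}$$
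*Let $D$ be the union of two sparse sets. Then there is an embedding $\phi$ of $\mathbb Z^d$ in itself such that $\Delta_M\circ\phi$ avoids $D$ and has slope $M\lambda$, where*
$$\lambda=\prod_{k\ge0}(1+2/\ell_k)^h<2.$$

The proof is postponed to Section 7. We first apply the theorem to random sets that are *$\rho$-dependent*, meaning that their restrictions to sets at distance greater than $\rho$ are independent.

**Corollary 3.2.** *Let $\gamma=1/(2d(h+1))$. For all integers $M,\rho\ge1$ there exist $q_1>0$ and $C<\infty$ such that the following holds. Let $0<q\le q_1$, and let $D$ be $\rho$-dependent with $\mathbb P[x\in D]\le q$ for all $x$. Then almost surely some embedding $\Delta_M\circ\phi$ avoids $D$ and has slope $M\lambda$, where $\lambda\le1+Cq^\gamma$ depends only on $q,M,\rho$.*

*Proof.* Take $r_k=\rho$, $\ell_k=2^k\ell_0$ and $R_k=\rho(A\ell_k)^{h+1}$. Let $p_k$ be the supremum over $k$-boxes of the probability of being bad. Two $k$-boxes whose corners are more than $\rho L_k$ apart are themselves more than $\rho$ apart. Hence $p_{k+1}\le R_k^{2d}p_k^2$, and by induction
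$$p_k^{2^{-k}}\le q\prod_{i\ge0}R_i^{d2^{-i}}=C_1q\,\ell_0^{2d(h+1)},$$
where $C_1=C_1(M,\rho)<\infty$. Choose $\ell_0=\lfloor(2C_1q)^{-\gamma}\rfloor$. Then (3.3) holds. If $q_1$ is small, then $\ell_0\ge8h$, so (3.4) holds too. Theorem 3.1 applies with $\lambda\le e^{4h/\ell_0}\le1+Cq^\gamma$. ∎

## 4. From good blocks to open paths

This section is deterministic, and $G$ is an arbitrary subgraph of $\mathbb Z^d$.

Adding edges to $G$ can destroy an induced embedding, so we work with a monotone substitute. An embedding in $G$ is *spread* if

- no two branch vertices are adjacent in $\mathbb Z^d$, and
- any two vertices of the image that are adjacent in $\mathbb Z^d$ lie on a common path $\phi(e)$.

**Lemma 4.1.** *Let $\phi$ be a spread embedding of $H$ in $G$.*

*(a) There is an induced embedding $\phi'$ of $H$ in $G$ with $\phi'[x]\subseteq\phi[x]$ for all $x$.*

*(b) If $\psi$ is an embedding of a graph in $H$, then $\phi\circ\psi$ is spread.*

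*Proof.* (a) Let $\phi'(e)$ be a shortest path of $G$ which joins the ends of $\phi(e)$ and uses only vertices of $\phi(e)$. Consider an edge of $G$ between two vertices of the new image. Its ends lie on a common path $\phi(e)$, and hence on $\phi'(e)$. By minimality it is an edge of $\phi'(e)$.

(b) The condition on branch vertices is inherited. Two adjacent vertices of the image lie on a common path $\phi(f)$, and at least one is interior to it. Therefore $f$ is an edge of some path $\psi(e)$, and both vertices lie on $(\phi\circ\psi)(e)$. ∎

Fix an integer $b\ge2$, the block size. A set $\mathcal G\subseteq\mathbb Z^d$ is *anchored* if one can assign a vertex $v_z\in G$ to each $z\in\mathcal G$ so that for all neighbors $z,z'\in\mathcal G$,
$$v_z\text{ and }v_{z'}\text{ are joined by a path of }G\text{ in }B(bz,3b)\cap B(bz',3b).\tag{4.1}$$

**Lemma 4.2.** *Let $\phi$ be an embedding of $\mathbb Z^d$ in itself. Suppose that the image of $\Phi=\Delta_{21}\circ\phi$ lies in an anchored set.*

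*(a) $\mathbb Z^d$ is an induced minor of $G$, and every vertex of $V_x$ is within distance $3b$ of $b\Phi[x]$.*

*(b) Suppose also that $G$ contains all the cubes $Q_x=B(b\Phi(x),10b)$, with all their edges. Then $\mathbb Z^d$ has a spread embedding $\Psi$ in $G$, and every vertex of $\Psi[x]$ is within distance $10b$ of $b\Phi[x]$.*

*Proof.* The $2d$ paths at $\Phi(x)$ leave in the $2d$ coordinate directions and run straight for at least $21$ steps. Let $K_x$ be the cross formed by their first seven edges. Let $F_e$ be $\Phi(e)$ with its first and last seven edges removed.

Two unit lattice segments without a common vertex are at distance at least $1$. Segments of two different paths of $\phi$ can share only a branch vertex, which they leave in different directions. After dilation by $21$, this gives two facts.

1. Any two of the sets $K_x$, $F_e$ are at distance at least $7$, except for the pairs $K_x,F_e$ with $x\in e$.
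2. A point of $\Phi(e)$ can be at distance less than $21$ from $\Phi(x)$ only if $x\in e$ and the point lies on the first straight segment from $\Phi(x)$.

Fix paths as in (4.1). For $F=K_x$ or $F=F_e$, let $\Gamma(F)$ be the union of these paths over the edges of $F$. It is a connected subgraph of $G$ within distance $3b$ of $bF$. By fact 1, these subgraphs are at mutual distance at least $b\ge2$, except that $\Gamma(F_e)$ meets $\Gamma(K_x)$ when $x\in e$.

(a) Start with $V_x=\Gamma(K_x)$. For each edge $e=\{x,y\}$, take a shortest path in $\Gamma(F_e)$ from $\Gamma(K_x)$ to $\Gamma(K_y)$, and add its interior to one of $V_x,V_y$. The resulting sets are disjoint and connected. By the separation above, they have exactly the required adjacencies.

(b) Put $c_x=b\Phi(x)$. The cubes $Q_x$ are at mutual distance at least $b$. For a signed coordinate vector $u$, define the tube
$$T_{x,u}=\{v:\ (v-c_x)\cdot u\ge4b,\text{ and all other coordinates of }v-c_x\text{ lie in }[-3b,3b]\}.$$
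Suppose that a vertex of $\Gamma(F_e)$ is within distance $1$ of $Q_x$. It is within distance $3b$ of $bz$ for some $z\in F_e$, and then $|z-\Phi(x)|<21$. By fact 2, $x\in e$ and $z=\Phi(x)+ju$ with $j\ge7$, where $u$ is the direction in which $\Phi(e)$ leaves $\Phi(x)$. So the vertex belongs to $T_{x,u}$.

For $e=\{x,y\}$, the graph $\Gamma(F_e)$ meets both $Q_x$ and $Q_y$. Take a shortest path in it from $Q_x$ to $Q_y$. Its first two vertices lie in $T_{x,u}$, so it starts on the face of $Q_x$ in direction $u$. Join $c_x$ to this starting point by following the axis to the center of the face, and then moving within the face and within $T_{x,u}$. Do the same at $y$. This defines a path $\Psi(e)$ from $c_x$ to $c_y$.

Consider two vertices of these paths that are equal or adjacent. If neither lies in a cube, they belong to the same path, because the graphs $\Gamma(F_e)$ are separated. Otherwise both are within distance $1$ of some $Q_x$. Each then belongs to the path of an edge at $x$, and is either $c_x$ or a point of
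$$\{c_x+ju:j\ge1\}\cup T_{x,u},$$
where $u$ is the direction of that edge. For different $u$ these sets are disjoint and non-adjacent. Thus $\Psi$ is an embedding, and it is spread. ∎

Fully open cubes are rare. The next lemma will allow us to move the branch vertices to them.

**Lemma 4.3.** *Let $N\ge1$ and $X\subseteq\mathbb Z^d$. Let $\chi$ be an embedding of $\mathbb Z^d$ in itself with slope $\lambda$. Suppose that $X$ meets $B((2N+1)\chi(x),N-1)$ for every $x$. Then there is an embedding of $\mathbb Z^d$ in itself with slope $(2N+1)\lambda$ whose branch vertices all lie in $X$.*

*Proof.* The cubes $B((2N+1)\chi(x),N)$ are disjoint. The embedding $\Delta_{2N+1}\circ\chi$ meets each of them in the $2d$ segments from its center to the centers of its faces.

Choose a point of $X$ in the interior of the cube. From this point go straight to each face, and continue within the relative interior of that face to its center. These $2d$ paths meet only at their starting point. Substitute them for the segments. The changes have bounded range, so they do not affect the slope. ∎

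## 5. Proofs of Theorems 1.1, 1.2 and 1.3

We first show how the bounds in finite cubes follow from the statements on $\mathbb Z^d$. The argument combines the deletion of damaged hyperplanes, as in [E], with a differential inequality of Grimmett and Piza [GP], whose short proof we include.

**Lemma 5.1.** *Let $0<p'<p<1$ and $\lambda<\infty$. Suppose that $\mathbb P_{p'}$-almost surely $\mathbb Z^d$ has an embedding in $G$ with slope $\lambda$. For every $0<\kappa<1/\lambda$ there is $c>0$ such that, for all large $n$,*
$$\mathbb P_p\big[\Lambda_{\lfloor\kappa n\rfloor}\text{ has an embedding in }G\cap\Lambda_n\big]\ge1-e^{-cn}.$$
*The same holds with "spread embedding" in both the hypothesis and the conclusion.*

*Proof.* By Lemma 4.1(b), the following argument applies to both versions. Fix $\kappa'\in(\kappa,1/\lambda)$, and put $m=\lfloor\kappa n\rfloor$ and $m'=\lfloor\kappa'n\rfloor$. By the definition of slope and translation invariance, for large $n$ the grid $\Lambda_{m'}$ has an embedding in $G\cap\Lambda_n$ with $\mathbb P_{p'}$-probability at least $1/2$.

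Suppose that it does, and close at most $m'-m$ sites or bonds. For each closed element used by the embedding, mark one vertex of $\Lambda_{m'}$: its preimage if it is a branch vertex, and otherwise an end of the edge whose path contains it. For each $i$, choose a set $X_i$ of $m$ values not taken by the $i$-th coordinate of any marked vertex. Join consecutive points of $X_1\times\dots\times X_d$ by straight segments. This embeds $\Lambda_m$ in $\Lambda_{m'}$ and avoids all marked vertices, because $d\ge2$. Hence $\Lambda_m$ still has an open embedding.

Let $\mathcal F$ be the decreasing event that $\Lambda_m$ has no embedding in $G\cap\Lambda_n$. Let $O$ be the number of open elements in $\Lambda_n$, and $S$ the least number that must be closed for $\mathcal F$ to occur. We have shown that $\mathbb E_{p'}S\ge(m'-m)/2$. Both $S$ and $O-S$ are increasing, and $S=0$ on $\mathcal F$. By the Harris inequality,
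$$\frac{d}{ds}\mathbb P_s[\mathcal F]=\frac{\operatorname{Cov}_s(O,\mathbf 1_{\mathcal F})}{s(1-s)}\le\frac{\operatorname{Cov}_s(S,\mathbf 1_{\mathcal F})}{s(1-s)}\le-4\,\mathbb E_s[S]\,\mathbb P_s[\mathcal F].$$
Integrating over $[p',p]$ gives $\mathbb P_p[\mathcal F]\le e^{-2(p-p')(m'-m)}$. ∎

*Proof of Theorem 1.1.* Fix $p'\in(p_c,p)$. Write the configuration as the union of independent configurations $\omega'$ and $\omega''$, with parameters $p'$ and $(p-p')/(1-p')$.

Call $z\in\mathbb Z^d$ *good* if, in $\omega'$,

- $B(bz,b)$ contains an open path of diameter at least $b$, and
- any two open paths of diameter at least $b$ in $B(bz,2b)$ are connected in $B(bz,2b)$.

Since $p'>p_c$, the probability that $z$ is good tends to $1$ as $b\to\infty$. See [Gr, Section 7.4] for bonds and [PP] for sites. The good set is $4$-dependent. It is also anchored: take for $v_z$ any vertex of a path as in the first condition.

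Fix $b$ large enough to apply Corollary 3.2 with $M=21$ to the complement of the good set. We obtain an embedding $\Phi=\Delta_{21}\circ\phi$ in the good set, with a non-random slope. Making all choices by a fixed rule, we may take $\Phi$ to be a measurable function of $\omega'$.

Let $X$ be the set of $x\in\mathbb Z^d$ for which $B(b\Phi(x),10b)$ is entirely open in $\omega''$. These cubes are disjoint. So, conditionally on $\omega'$, the set $X$ is a Bernoulli site percolation with a fixed positive density. For large $N$, the set
$$\{y\in\mathbb Z^d:\ X\cap B((2N+1)y,N-1)=\varnothing\}$$
is therefore a Bernoulli percolation of arbitrarily small density. Apply Corollary 3.2 to it with $M=1$, and then Lemma 4.3. This gives an embedding $\psi$ of $\mathbb Z^d$ in itself, with non-random slope, whose branch vertices lie in $X$.

The embedding $\Phi\circ\psi=\Delta_{21}\circ(\phi\circ\psi)$ satisfies the hypotheses of Lemma 4.2(b) for $G$. Thus $\mathbb Z^d$ almost surely has a spread embedding in $G$ with a non-random finite slope. Lemma 4.1(a) gives the first assertion.

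A spread embedding exists for every supercritical parameter, in particular for one smaller than $p$. The second assertion now follows from Lemmas 5.1 and 4.1(a). ∎

*Proof of Theorem 1.2.* Let $D$ be the set of closed sites, or the set of endpoints of closed bonds. It is $1$-dependent, and $\mathbb P_p[x\in D]\le2dq$. Every path avoiding $D$ is open, so Corollary 3.2 with $M=1$ gives the first assertion. For the second, apply Lemma 5.1 with $p'=1-2q$, after decreasing $q_0$ and increasing $C$. ∎

For correlated models we need the following input.

**Lemma 5.2** ([DRS, Lemmas 4.2, 4.4 and 5.2]). *Assume P1–P3 and S1–S2, and fix $u$. There is an integer $\theta\ge1$ with the following property. Let $r_0<R_0$ be sufficiently large, set $R_k=R_04^{k^\theta}$ and $r_k=r_02^{k^\theta}$, and let $b$ be sufficiently large depending on $R_0$. Then there are sets $D_1,D_2\subseteq\mathbb Z^d$, determined by $\mathcal S$, such that:*

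*(a) For each of $D_1,D_2$, every $k$-box is bad with probability at most $2^{-2^k}$.*

*(b) To each $z\notin D_1\cup D_2$ one can assign a non-empty connected set $\mathcal C_z\subseteq\mathcal S\cap(bz+[0,b)^d)$. For neighboring such points $z,z'$, the sets $\mathcal C_z$ and $\mathcal C_{z'}$ are connected in*
$$\mathcal S\cap\big((bz+[0,2b)^d)\cup(bz'+[0,2b)^d)\big).$$

In the notation of [DRS], $b$ is the initial scale, and $D_1,D_2$ consist of the points $z$ at which the events $A^u_{bz}$ and $B^u_{bz}$, respectively, fail.

*Proof of Theorem 1.3.* Take $M=21$ and $\ell_k=\lfloor A^{-1}(R_k/r_k)^{1/(h+1)}\rfloor$. Since $R_k/r_k\ge2^kR_0/r_0$, condition (3.4) holds once $R_0/r_0$ is large. By Lemma 5.2(a) and (3.3), both $D_1$ and $D_2$ are almost surely sparse. By Lemma 5.2(b), the complement of their union is anchored in $G=\mathcal S$, with any choice of $v_z\in\mathcal C_z$. Theorem 3.1 and Lemma 4.2(a) complete the proof. ∎

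## 6. Avoiding isolated cubes

In this section we carry out one step of the construction behind Theorem 3.1. The following notion will be used to pass to the limit.

An embedding $\phi$ of $\mathbb Z^d$ in itself is *$\delta$-close* if $|\phi(x)-x|\le\delta|x|$ for all $x$, and every vertex $z$ of every path $\phi(e)$ satisfies $|z-v|\le\delta|v|$ for some end $v$ of $e$. Such an embedding fixes all vertices and edges in $\{x:\delta|x|<1\}$. By the triangle inequality, the composition of a $\delta$-close and a $\delta'$-close embedding is $((1+\delta)(1+\delta')-1)$-close.

A *cube of side $a$* is a product of $d$ intervals, each consisting of $a$ integers.

**Lemma 6.1.** *Let $a\ge1$ and $\ell\ge2$ be integers. Let $\mathcal Q$ be a family of cubes of side $a$ at mutual distance at least $20d\ell^2a$. Then there is an embedding $\phi$ of $\mathbb Z^d$ in itself which avoids these cubes and satisfies*
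$$|z-(1+2/\ell)x|\le3d\ell a\qquad\text{for all }x\in\mathbb Z^d,\ z\in\phi[x].\tag{6.1}$$
*If all the cubes are also at distance at least $20d\ell^2a$ from the origin, then $\phi$ is $(5/\ell)$-close.*

*Proof.* Put $w=\ell a$, $t=dw$, $W=\ell t$ and $\nu=1+2/\ell\le2$. The assumed separation is $20W$.

**Step 1: spare layers.** Write $\langle s\rangle=\lfloor s+1/2\rfloor$, and define a strictly increasing map $\sigma:\mathbb Z\to\mathbb Z$ by
$$\sigma(s)=s+a\langle s/w\rangle+t\langle s/W\rangle .$$
Since $|\langle s\rangle-s|\le1/2$ and $|\langle s\rangle|\le2|s|$, we have
$$|\sigma(s)-\nu s|\le t,\qquad|\sigma(s)-s|\le4|s|/\ell.\tag{6.2}$$

Say that there is a *thin gap* at $s$ if $\langle(s+1)/w\rangle>\langle s/w\rangle$, and a *thick gap* at $s$ if $\langle(s+1)/W\rangle>\langle s/W\rangle$. Thin gaps occur with period $w$, and satisfy $\sigma(s+1)-\sigma(s)>a$. Thick gaps occur with period $W$, and satisfy $\sigma(s+1)-\sigma(s)>t$.

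The *standard embedding* sends $x$ to $\sigma(x)=(\sigma(x_1),\dots,\sigma(x_d))$ and edges to straight segments. We modify it near each cube of $\mathcal Q$.

**Step 2: the region to be modified.** Fix $Q=I_1\times\dots\times I_d\in\mathcal Q$. Let $s_i$ be the least integer with $\sigma(s_i)\ge\min I_i$, and let $s_i'$ be the first thin gap with $s_i'\ge s_i$. The interval $J_i=[s_i,s_i']$ contains at most $w$ integers. Define
$$\tau_i=\sigma+a\mathbf 1_{J_i}.$$
This map is strictly increasing, because of the gap at $s_i'$. Its range avoids $I_i$, since $\tau_i(s_i-1)<\min I_i$ and $\tau_i(s_i)>\max I_i$.

Let $m_i$ be the last thick gap with $m_i\le s_i-2$, and $n_i$ the first thick gap with $n_i\ge s_i'+1$. Set
$$P=\prod_i[m_i+1,n_i],\qquad Y=\prod_i[\sigma(m_i+1),\sigma(n_i)].$$
The maps $\tau_i$ and $\sigma$ agree at $m_i+1$ and $n_i$, and $Q\subseteq Y$.

Define slabs $Y_i^-$ and $Y_i^+$ by replacing the $i$-th factor of $Y$ by the open intervals $(\sigma(m_i),\sigma(m_i+1))$ and $(\sigma(n_i),\sigma(n_i+1))$, respectively. Each has at least $t$ layers perpendicular to the coordinate vector $e_i$. The box $Y$ and the $2d$ slabs are pairwise disjoint.

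The standard embedding meets $Y$ exactly in the image of the grid $P$. It meets each slab exactly in the interiors of the paths of those edges that leave $P$ through the corresponding face.

For $s\in[m_i,n_i+1]$ we have $|s-s_i|\le2W$. Also $|\nu s_i-\min I_i|\le t+2$, by (6.2) and the choice of $s_i$. Hence
$$|\sigma(s)-\min I_i|\le4W+2t+2\le6W.\tag{6.3}$$
So $Y$, the slabs, and the standard images of the neighbors of $P$ all lie within distance $6W$ of $Q$. These regions are disjoint for different cubes, and we may treat each cube separately.

**Step 3: the inside of $Y$.** Send $x\in P$ to $\tau(x)=(\tau_1(x_1),\dots,\tau_d(x_d))$, and the edges of $P$ to straight segments. This embeds $P$ in $Y$. Every point $z$ of the image has $z_j\in\tau_j(\mathbb Z)$ for at least $d-1\ge1$ indices $j$. Therefore the image avoids $Q$.

**Step 4: the slabs.** Consider $Y_i^+$; the case of $Y_i^-$ is the same with the layers taken in the opposite order. For each $x\in P$ with $x_i=n_i$, we must join $\tau(x)$ to $\sigma(x+e_i)$ through the slab.

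We transform the tuple $(\tau_j)_{j\ne i}$ into $(\sigma)_{j\ne i}$ by single moves. For each $j\ne i$ in turn, run through $s\in J_j$ in increasing order, and lower the value of the $j$-th map at $s$ by $a$. Every intermediate map equals $\sigma$ or $\sigma+a\mathbf 1_{[s,s_j']}$ for some $s\in J_j$, so it is strictly increasing. There are at most $(d-1)w\le t$ moves. Let $\pi^{(k)}=(\pi_j^{(k)})_{j\ne i}$ be the tuple after $k$ moves, and keep it constant after the last move.

The path of $x$ enters the $k$-th layer at the transversal position $(\pi_j^{(k-1)}(x_j))_{j\ne i}$. It moves within that layer along a straight segment, possibly trivial, to $(\pi_j^{(k)}(x_j))_{j\ne i}$. It then takes one step in direction $e_i$. This path has the required ends. Its interior lies in the slab, because all the maps are increasing and agree with $\sigma$ at $m_j+1$ and $n_j$.

In the $k$-th layer, the path of $x$ occupies the transversal set
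$$\prod_{j\ne i}\big[\pi_j^{(k)}(x_j),\,\pi_j^{(k-1)}(x_j)\big].$$
For each $j$, the maps $\pi_j^{(k-1)}$ and $\pi_j^{(k)}$ are strictly increasing and differ at no more than one point. So the intervals $[\pi_j^{(k)}(s),\pi_j^{(k-1)}(s)]$ are disjoint for different $s$. It follows that the paths of different $x$ are disjoint. We have obtained an embedding $\phi$ that avoids all the cubes.

**Step 5: displacement.** If $z\in\phi[x]$, then $\sigma(x_j-1)\le z_j\le\sigma(x_j+1)+a$ for all $j$. By (6.2), $|z-\nu x|\le t+2+a\le3t$. This is (6.1).

Suppose now that the cubes are at distance at least $20W$ from the origin. If $|v|\ge W$ and $z\in\phi[v]$, then
$$|z-v|\le3t+2|v|/\ell\le5|v|/\ell.$$
It remains to consider vertices and edges within $\{|v|<W\}$. By (6.2) and (6.3), these are embedded in the standard way. For vertices, use the second bound in (6.2). For a point $z$ on the path of $\{x,x+e_i\}$, take $v=x$ if $z_i\le x_i$, and $v=x+e_i$ otherwise. Then $|z-v|\le|\sigma(v)-v|\le4|v|/\ell$. ∎

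## 7. Proof of Theorem 3.1

**Covering the defects.** Consider one of the two sparse sets. In each $(k+1)$-box that is not bad but contains a bad $k$-box, choose a point $z$ of a bad $k$-box, and call it a *marker of level $k$*. All the bad $k$-boxes in this $(k+1)$-box lie in $B(z,2r_kL_k)$.

These balls cover the sparse set. Indeed, if $x$ belongs to it, then the $0$-box of $x$ is bad, while by (3.2) its $k$-box is not bad for large $k$. So for some $k$ its $k$-box is bad and its $(k+1)$-box is not.

Split the markers of level $k$ into $2^d$ classes according to the corner of their $(k+1)$-box modulo $2L_{k+1}$. Doing this for both sparse sets gives $h$ classes of level $k$, possibly empty. We denote them by $Z_j$, $hk\le j<h(k+1)$. Distinct points of such a class are more than $L_{k+1}$ apart. By (3.2), there is $j_0$ such that for $j\ge j_0$ they are also more than $L_{k+1}$ from the origin.

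**Induction.** For $j=hk+i$ with $0\le i<h$, put
$$\ell(j)=\ell_k,\qquad E_j=M(A\ell_k)^ir_kL_k,\qquad\mu_j=M\prod_{j'<j}\big(1+2/\ell(j')\big).$$
By (3.4),
$$M\le\mu_j\le2M,\qquad A\ell(j)E_j\le E_{j+1},\qquad L_{k+1}\ge(A\ell_k)^2E_j/M.\tag{7.1}$$

We construct embeddings $\phi_0,\phi_1,\dots$ of $\mathbb Z^d$ in itself such that $\Phi_j=\Delta_M\circ\phi_0\circ\dots\circ\phi_{j-1}$ avoids the balls of all markers in $Z_0,\dots,Z_{j-1}$, and
$$|v-\mu_jx|\le E_j\qquad\text{for all }x\in\mathbb Z^d,\ v\in\Phi_j[x].\tag{7.2}$$
This holds for $\Phi_0=\Delta_M$.

Suppose that it holds for $j=hk+i$, and write $\ell=\ell_k$. If $z\in Z_j$ and $\Phi_j[y]$ meets $B(z,2r_kL_k)$, then (7.2) gives $|y-z/\mu_j|\le3E_j$. All such $y$ therefore lie in a cube $Q_z$ of side $a=7E_j$, every point of which is within distance $4E_j$ of $z/\mu_j$.

By (7.1) and $A=50dM$, the cubes $Q_z$, $z\in Z_j$, are at mutual distance at least
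$$\frac{L_{k+1}}{2M}-8E_j\ge(1250d^2\ell^2-8)E_j\ge20d\ell^2a.$$
For $j\ge j_0$ the same bound holds for their distance from the origin. Let $\phi_j$ be the embedding given by Lemma 6.1 for these cubes.

The image of $\Phi_{j+1}=\Phi_j\circ\phi_j$ is contained in that of $\Phi_j$. By (3.1), it also avoids the balls of the markers in $Z_j$. For $v\in\Phi_{j+1}[x]$, we obtain from (3.1), (6.1) and (7.2) that
$$|v-\mu_{j+1}x|\le E_j+2M\cdot21d\ell E_j\le A\ell E_j\le E_{j+1}.$$
This completes the induction.

**Passage to the limit.** For $j\ge j_0$, the embedding $\phi_j$ is $(5/\ell(j))$-close. Since $\ell(j)\to\infty$, each vertex and edge is fixed by $\phi_j$ for all large $j$. Its image under $\phi_0\circ\dots\circ\phi_j$ is therefore eventually constant. The limit $\phi$ is an embedding, and $\Phi=\Delta_M\circ\phi$ avoids the balls of all markers. Hence $\Phi$ avoids $D$.

It remains to find the slope. For $j\ge j_0$, every finite composition $\phi_j\circ\dots\circ\phi_J$ is $\delta_j$-close, where
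$$\delta_j=\prod_{j'\ge j}\big(1+5/\ell(j')\big)-1.$$
By (3.4), $\delta_j\to0$. By (3.1), each $v\in\Phi[x]$ belongs to $\Phi_j[y]$ for some $y$ with $|y-x|\le1+\delta_j(|x|+1)$. Thus (7.2) gives
$$|v-M\lambda x|\le E_j+2M\big(1+\delta_j(|x|+1)\big)+(M\lambda-\mu_j)|x|.\tag{7.3}$$
Divide by $|x|$, let $|x|\to\infty$, and then let $j\to\infty$. This shows that $\Phi$ has slope $M\lambda$, and proves Theorem 3.1. ∎

**Remark 7.1.** The construction is effective. The bound (7.3) depends on the sparse sets only through $j_0$, and the same $j_0$ remains valid when points are removed from them. To work in a cube of side $n$ centered at the origin, one may therefore ignore all defects outside it.

With the scales of Corollary 3.2, only $O(\log n)$ of the maps $\phi_j$ act non-trivially within distance $O(n)$ of the origin, and each is given by the formulas of Section 6. The steps in Section 4 require only explicit paths and shortest paths. The pair $(\omega',\omega'')$ can be sampled independently at each site or bond, given the observed configuration. Hence, for fixed $p>p_c$, a randomized polynomial-time algorithm finds an induced grid subdivision of linear side with probability tending to one.
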